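\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[The Contracting Boundary via Lipschitz Functions]{The Contracting Boundary as a Space of Lipschitz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{contracting boundary, Morse boundary, metrizability, quasi-geodesic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\newcommand{\cbdry}{\partial_c}
\newcommand{\fq}{\mathcal{FQ}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\from}{\colon\thinspace}

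\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cashen and Mackay that the contracting boundary of a finitely generated group, with the topology of fellow-travelling quasi-geodesics, is metrizable and invariant under quasi-isometries. To each boundary point we assign a Lipschitz function that measures how inefficient a quasi-geodesic to that point must be in order to visit a given place. This assignment is a topological embedding into a compact metric space. The proof works for every proper geodesic metric space and gives a formula for the metric.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Gromov boundary of a hyperbolic group is metrizable and depends only on the quasi-isometry type of the group. Outside the hyperbolic setting it is harder to have both properties at once. Visual boundaries of proper CAT(0) spaces are metrizable, but Croke and Kleiner \cite{CK} showed that quasi-isometries need not preserve them. Charney and Sultan \cite{CS}, and then Cordes \cite{Cor} for general proper geodesic spaces, recovered invariance by keeping only the contracting, or Morse, rays. Their direct limit topology, however, need not be first countable \cite{Mur}.

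Cashen and Mackay \cite{CM} put a coarser topology $\fq$ on the same set $\cbdry X$. They proved that it is invariant under quasi-isometries, and that it is metrizable when $X$ is a Cayley graph of a finitely generated group. Their proof constructs neighborhood bases, shows that the topology is Hausdorff and regular, obtains a countable basis from the dynamics of the group action, and ends with Urysohn's theorem. The group was later removed from the hypotheses. Qing, Rafi, and Tiozzo \cite{QRT}, extending \cite{QR}, proved that sublinearly Morse boundaries are metrizable by verifying the nesting conditions of Frink's metrization criterion. He \cite{He} identified one of these boundaries with $(\cbdry X,\fq)$, using the Quasi-geodesic Image Theorem of \cite{CM}.

In this paper we write down a metric and check that it has the right convergent sequences. Call a ray $\beta$ from the basepoint $o$ \emph{$L$--tame} if it is $1$--Lipschitz and $|s-t|\leq L(d(\beta_s,\beta_t)+1)$ for all $s$ and $t$. For $\zeta,\eta\in\cbdry X$ and $x\in X$ set:
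\begin{align}
f_\zeta(x)&:=\inf\{L+d(x,\beta)\mid L\geq 1,\ \beta\in\zeta\text{ is $L$--tame}\}\label{eq:f}\\
d_o(\zeta,\eta)&:=\sup_{x\in X}e^{-d(o,x)}\,|f_\zeta(x)-f_\eta(x)|\label{eq:metric}
\end{align}
We prove that, for every proper geodesic metric space, $d_o$ is a totally bounded metric inducing $\fq$ (Theorem~\ref{thm:main}). Quasi-isometry invariance (Theorem~\ref{thm:qi}) follows in a few lines. Cashen and Mackay ask in \cite[Section~8]{CM} for a geometric description of a compatible metric, and \eqref{eq:metric} is one answer. A different metric, defined on sublinearly Morse boundaries in terms of fellow-travelling radii, is described by Garg \cite{Gar}.

\medskip

The main point is that $f_\zeta(x)$ is continuous in $\zeta$. It cannot drop in the limit, because a limit of tame rays is tame. To see that it cannot jump up, we must divert a given ray in $\zeta$ towards a nearby boundary point. The usual way to do this is to cut at closest points, which replaces the multiplicative constant $L$ by $2L+1$ in \cite[Lemma~5.8]{CM} and by $9L$ in \cite[Lemma~4.3]{QR}. We instead cut where the distance plus a linear term is smallest, and then the constant increases by as little as we please (Lemma~\ref{lem:splice}). This is what turns a coarse estimate into a continuous function. Once that is done, the separation and countability properties are inherited from a function space. We need no metrization theorem and no group action, and we never compare the contraction functions of two different boundary points.

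Embedding a boundary in a space of Lipschitz functions is the idea of Gromov's horofunction compactification \cite{Gro}, although our functions are not horofunctions. Perturbing a function by a linear term before minimizing it is familiar from Ekeland's variational principle \cite{Eke}. The only non-elementary result we use is the equivalence of the Morse and contracting properties, due to Arzhantseva, Cashen, Gruber, and Hume \cite{ACGH}.

\begin{example}
Let $X$ be a locally finite tree and let $\alpha$ be the geodesic ray from $o$ to $\zeta$. An $L$--tame ray in $\zeta$ can enter a branch off $\alpha$ to depth $L/2$ but no further, since it has to come back. It follows that $f_\zeta(x)=\max\{1,\,d(x,\alpha)+1/2\}$. If the geodesic rays to $\zeta$ and $\eta$ part at distance $m$ from $o$, then $d_o(\zeta,\eta)$ is comparable to $e^{-m}$, so $d_o$ is a visual metric.
\end{example}

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:contraction} contains the one estimate about contraction that we need. In Section~\ref{sec:topology} we recall the topology $\fq$ and record the basic properties of $f_\zeta$. We prove metrizability in Section~\ref{sec:metrizability} and quasi-isometry invariance in Section~\ref{sec:invariance}.

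\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a proper geodesic metric space with basepoint $o$. We write $|x|:=d(o,x)$ and $\bar N_rZ:=\{x\in X\mid d(x,Z)\leq r\}$.

For $L\geq1$ and $A\geq 0$, an \emph{$(L,A)$--quasi-geodesic} is a map $t\mapsto\beta_t$ from an interval to $X$, not necessarily continuous, such that:
\[|s-t|/L-A\leq d(\beta_s,\beta_t)\leq L|s-t|+A\]
It is an \emph{$(L,A)$--ray}, or just a \emph{ray}, if the interval is $[0,\infty)$ and $\beta_0=o$. In particular, our geodesic rays start at $o$. Two rays are \emph{asymptotic} if their images are at finite Hausdorff distance. Convergence of rays means uniform convergence on bounded intervals.

\begin{observation}\label{obs:asymptotic}
A ray $\beta$ that lies in a bounded neighborhood of a ray $\alpha$ is asymptotic to $\alpha$. Indeed, choose $s_n$ so that $d(\beta_n,\alpha_{s_n})$ is bounded. Then $s_n\to\infty$ and $|s_{n+1}-s_n|$ is bounded, so every $s\geq 0$ is within a bounded distance of some $s_n$.
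\end{observation}

\begin{definition}
For $L\geq 1$, a ray $\beta$ is \emph{$L$--tame} if for all $s,t\geq 0$:
\[d(\beta_s,\beta_t)\leq|s-t|\leq L\,(d(\beta_s,\beta_t)+1)\]
\end{definition}

Geodesic rays are $1$--tame. An $L$--tame ray is a continuous $(L,1)$--ray, and it is $L'$--tame for all $L'\geq L$. By the Arzel\`a--Ascoli theorem, a sequence of $L_n$--tame rays with $L_n\to L$ has a subsequence converging to an $L$--tame ray. The next lemma is standard, cf.\ \cite[Lemma~III.H.1.11]{BH}.

\begin{lemma}\label{lem:tame}
Every $(L,A)$--ray $\beta$ is within Hausdorff distance $2c$ of a $5c^3$--tame ray, where $c:=L+A$.
\end{lemma}
\begin{proof}
For each integer $k\geq 0$, let $\hat\beta$ run at constant speed along a geodesic from $\beta_k$ to $\beta_{k+1}$ during the interval $[ck,c(k+1)]$. Then $\hat\beta$ is $1$--Lipschitz and $d(\hat\beta_{ct},\beta_t)\leq 2c$ for all $t$. Hence $|cs-ct|\leq cL(d(\beta_s,\beta_t)+A)\leq c^2(d(\hat\beta_{cs},\hat\beta_{ct})+5c)$.
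\end{proof}

A set $Z\subset X$ is \emph{Morse} if for all $L$ and $A$ there is an $r$ such that $\bar N_rZ$ contains every $(L,A)$--quasi-geodesic with endpoints in $Z$. It follows from the definition that this property is preserved by quasi-isometries and by passing to a set at finite Hausdorff distance.

A function $\rho$ is \emph{sublinear} if it is non-decreasing and eventually non-negative, and $\rho(r)/r\to0$ as $r\to\infty$. For closed $Z$, let $\pi(x)$ be the set of points of $Z$ closest to $x$. The set $Z$ is \emph{$\rho$--contracting} if
\[\diam(\pi(x)\cup\pi(y))\leq\rho(d(x,Z))\quad\text{whenever}\quad d(x,y)\leq d(x,Z),\]
and it is \emph{contracting} if this holds for some sublinear $\rho$. We call a ray Morse or contracting if the closure of its image is.

\begin{theorem}[{\cite[Theorem~1.4]{ACGH}}]\label{thm:acgh}
A non-empty closed subset of $X$ is Morse if and only if it is contracting.
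\end{theorem}

\section{Contraction and quasi-geodesics}\label{sec:contraction}

The definition of $\fq$ involves the following threshold \cite[Definition~4.1]{CM}:
\[\kappa(\rho,L,A):=\max\bigl\{3A,\ 3L^2,\ 1+\inf\{R>0\mid 3L^2\rho(r)\leq r\text{ for all }r\geq R\}\bigr\}\]
All we use is that $\kappa(\rho,L,A)\geq\max\{L,A\}$ and that:
\begin{equation}\label{eq:kappa}
r\geq\kappa(\rho,L,A)\implies A\leq r/3\ \text{ and }\ \rho(r)\leq r/(3L^2)
\end{equation}

A quasi-geodesic that stays beyond this threshold for a long time has an endpoint far from the contracting set. This is a variant of \cite[Theorem~4.2 and Corollary~4.3]{CM}, and the subdivision argument goes back to \cite{ACGH}.

\begin{lemma}\label{lem:escape}
Let $Z$ be $\rho$--contracting, and let $\beta\from[a,b]\to X$ be an $(L,A)$--quasi-geodesic with $d(\beta_t,Z)\geq\kappa(\rho,L,A)$ for all $t$. Then:
\[b-a\leq 9L\,(d(\beta_a,Z)+d(\beta_b,Z))\]
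\end{lemma}
\begin{proof}
Assume $a<b$. Starting from $t_0:=a$, put $r_i:=d(\beta_{t_i},Z)$ and $t_{i+1}:=\min\{b,\,t_i+r_i/(2L)\}$. Since $r_i\geq 1$, there is a first $m$ with $t_m=b$. Choose $z_i\in\pi(\beta_{t_i})$.

For $i<m$, \eqref{eq:kappa} gives $d(\beta_{t_i},\beta_{t_{i+1}})\leq r_i/2+A\leq 5r_i/6$. Thus $r_{i+1}\geq r_i/6$, and contraction gives $d(z_i,z_{i+1})\leq\rho(r_i)\leq r_i/(3L^2)$. This bound equals $\frac{2}{3L}(t_{i+1}-t_i)$ if $i<m-1$, and is at most $2r_m$ if $i=m-1$. Going from $\beta_a$ to $\beta_b$ by way of $z_0,\dots,z_m$, we find:
\[\frac{b-a}{L}-A\leq d(\beta_a,\beta_b)\leq r_0+\frac{2(b-a)}{3L}+3r_m\]
Since $A\leq r_0/3$, this yields $b-a\leq 4Lr_0+9Lr_m$.
\end{proof}

\begin{corollary}\label{cor:close}
Let $\alpha$ be a $\rho$--contracting geodesic ray and let $\beta$ be an $L$--tame ray. Put $\kappa:=\kappa(\rho,L,1)$ and $K=K(\rho,L):=10L(\kappa+1)$.
\begin{enumerate}
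\item If $d(\beta_T,\alpha)\leq\kappa+1$ then $\beta_{[0,T]}\subset\bar N_K\alpha$.\label{item:segment}
\item If $\beta$ is asymptotic to $\alpha$ then $\beta\subset\bar N_K\alpha$.\label{item:ray}
\end{enumerate}
\end{corollary}
\begin{proof}
In case \eqref{item:segment}, a time $t\leq T$ with $d(\beta_t,\alpha)>\kappa+1$ lies in an interval on which the distance to $\alpha$ is at least $\kappa+1$, with equality at both ends. By Lemma~\ref{lem:escape} this interval has length at most $18L(\kappa+1)$. Since $\beta$ is $1$--Lipschitz, $d(\beta_t,\alpha)\leq K$.

In case \eqref{item:ray}, $d(\beta_t,\alpha)$ is bounded, so by Lemma~\ref{lem:escape} it cannot exceed $\kappa$ for all large $t$. Thus \eqref{item:segment} applies for arbitrarily large $T$.
\end{proof}

\section{The contracting boundary and its detour functions}\label{sec:topology}

The \emph{contracting boundary} $\cbdry X$ is the set of asymptotic classes of contracting, or equivalently Morse, rays. Each class $\zeta$ contains a geodesic ray. To see this, take $\beta\in\zeta$. Geodesics from $o$ to $\beta_n$ lie in a fixed neighborhood of $\beta$, and a subsequence of them converges to a geodesic ray, which belongs to $\zeta$ by Observation~\ref{obs:asymptotic}.

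For each $\zeta$ fix a geodesic ray $\alpha^\zeta\in\zeta$ and, using Theorem~\ref{thm:acgh}, a sublinear $\rho_\zeta$ such that $\alpha^\zeta$ is $\rho_\zeta$--contracting. A particular $\rho_\zeta$ is chosen in \cite{CM}, but our arguments apply to any choice.

\begin{definition}[{\cite[Definitions~5.3 and 5.4]{CM}}]
For $r\geq1$, a point $\eta\in\cbdry X$ belongs to $U(\zeta,r)$ if, for all $L$ and $A$, every continuous $(L,A)$--ray $\beta\in\eta$ satisfies:
\[d(\beta,\alpha^\zeta_{[r,\infty)})\leq\kappa(\rho_\zeta,L,A)\]
A set $U\subset\cbdry X$ is open in the \emph{topology of fellow-travelling quasi-geodesics}, $\fq$, if for each $\zeta\in U$ it contains some $U(\zeta,r)$.
\end{definition}

The sets $U(\zeta,r)$ shrink as $r$ grows. We assume nothing else about them.

Let $\Lip$ be the set of $1$--Lipschitz functions $f\from X\to\mathbb{R}$ with $f(o)=1$, with the metric $\sup_x e^{-|x|}|f(x)-g(x)|$. Any two of these functions satisfy $|f(x)-g(x)|\leq2|x|$, so convergence in $\Lip$ is uniform convergence on balls. By the Arzel\`a--Ascoli theorem, $\Lip$ is compact.

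We call the function $f_\zeta$ defined in \eqref{eq:f} the \emph{detour function} of $\zeta$.

\begin{lemma}\label{lem:detour}
The map $\zeta\mapsto f_\zeta$ is an injection from $\cbdry X$ to $\Lip$. Moreover:
\begin{enumerate}
\item $f_\zeta\leq 7(L+A)^3$ on every $(L,A)$--ray in $\zeta$.\label{item:small}
\item If $f_\zeta(x)<C$ then $d(x,\alpha^\zeta)\leq C+K(\rho_\zeta,C)$.\label{item:near}
\end{enumerate}
\end{lemma}
\begin{proof}
The function $f_\zeta$ is an infimum of $1$--Lipschitz functions that are at least $1$, and it equals $1$ on $\alpha^\zeta$. Hence $f_\zeta\in\Lip$. Lemma~\ref{lem:tame} gives \eqref{item:small}. If $f_\zeta(x)<C$ then $x$ is within $C$ of a $C$--tame ray in $\zeta$, so Corollary~\ref{cor:close}\,\eqref{item:ray} gives \eqref{item:near}. Finally, if $f_\eta=f_\zeta$ then $f_\zeta=1$ on $\alpha^\eta$, so $\eta=\zeta$ by \eqref{item:near} and Observation~\ref{obs:asymptotic}.
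\end{proof}

Thus $d_o$ is a metric on $\cbdry X$, and $(\cbdry X,d_o)$ is isometric to a subset of $\Lip$.

\section{Metrizability}\label{sec:metrizability}

\begin{theorem}\label{thm:main}
For every proper geodesic metric space $X$, the metric $d_o$ induces the topology $\fq$, and the sets $U(\zeta,r)$ form a neighborhood basis at $\zeta$. In particular, $(\cbdry X,\fq)$ embeds in the compact metric space $\Lip$, so it is metrizable and second countable.
\end{theorem}

We will deduce the theorem from the following comparison of three kinds of convergence. The third does not involve $\kappa$, and will give quasi-isometry invariance. It resembles convergence in the topology of \cite{QRT}, so its equivalence with the first is close to the result of \cite{He}.

\begin{proposition}\label{prop:convergence}
For a point $\zeta$ and a sequence $(\eta_n)$ in $\cbdry X$, the following are equivalent:
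\begin{enumerate}
\item For every $r\geq 1$ we have $\eta_n\in U(\zeta,r)$ for all large $n$.\label{item:U}
\item $f_{\eta_n}\to f_\zeta$ in $\Lip$.\label{item:f}
\item For all $L$ and $A$ there is a $D\geq 0$ such that, for every $T$, once $n$ is large enough every $(L,A)$--ray $\beta\in\eta_n$ satisfies $\beta_{[0,T]}\subset\bar N_D\alpha^\zeta$.\label{item:coarse}
\end{enumerate}
\end{proposition}

The proof needs one more lemma. It is a sharp form of the tail wagging lemma \cite[Lemma~5.8]{CM}, and it makes no use of contraction.

\begin{lemma}[Splicing]\label{lem:splice}
Let $\beta$ be an $L$--tame ray, and let $(\gamma^n)$ be geodesic rays converging to a geodesic ray $\gamma$ asymptotic to $\beta$. Let $L'>L$ and $t_0\geq0$. For all large $n$ there is an $L'$--tame ray that agrees with $\beta$ on $[0,t_0]$ and shares a tail with $\gamma^n$.
\end{lemma}
\begin{proof}
Put $\lambda:=1/L'$, choose $\mu$ with $\lambda L<\mu<1$, and define:
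\[F_n(t,s):=d(\beta_t,\gamma^n_s)+\lambda t-\mu s\]
Since $|\beta_t|\leq t$ and $|\gamma^n_s|=s$, we have:
\begin{equation}\label{eq:lower}
F_n(t,s)\geq(1-\mu)s-t
\end{equation}

There is an $H$ such that each $\beta_T$ is within $H$ of some $\gamma_S$. For such a pair, $S\geq|\beta_T|-H\geq T/L-1-H$, so:
\[\lim_{n\to\infty}F_n(T,S)\leq 2H+1-(\mu/L-\lambda)T\]
Fix $T$ so large that the right-hand side is less than $-t_0$, and consider any $n$ large enough that $F_n(T,S)<-t_0$. By \eqref{eq:lower}, $F_n$ attains a minimum on $[0,T]\times[0,\infty)$, say at $(t,s)$, and $-t\leq F_n(t,s)<-t_0$. Thus $t>t_0$.

Let $\sigma\from[0,\ell]\to X$ be a geodesic from $\beta_t$ to $\gamma^n_s$, and let $\delta$ be the concatenation of $\beta_{[0,t]}$, $\sigma$, and $\gamma^n_{[s,\infty)}$. It is $1$--Lipschitz, and each of its three pieces satisfies the $L'$--tame inequalities. It remains to compare points on different pieces. Let $0\leq u\leq t$, $v\geq0$, and $0\leq w\leq\ell$. Minimality says $F_n(t-u,s+v)\geq F_n(t,s)$, which is the first inequality below. The other two follow from its cases $v=0$ and $u=0$ by the triangle inequality.
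\begin{align*}
d(\beta_{t-u},\gamma^n_{s+v})&\geq\lambda u+\ell+\mu v\\
d(\beta_{t-u},\sigma_w)&\geq\lambda u+w\\
d(\sigma_w,\gamma^n_{s+v})&\geq(\ell-w)+\mu v
\end{align*}
Since $\lambda<\mu<1$, each right-hand side is at least $\lambda$ times the time that $\delta$ takes between the two points. Hence $\delta$ is $L'$--tame.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convergence}]
Write $\alpha:=\alpha^\zeta$ and $\rho:=\rho_\zeta$.

\medskip
\noindent\emph{\eqref{item:U} implies \eqref{item:f}:}
Since $\Lip$ is compact and \eqref{item:U} passes to subsequences, we may assume $f_{\eta_n}\to f$ and prove $f=f_\zeta$. We are free to pass to further subsequences, along each of which we claim:
\begin{equation}\label{eq:limit}
\text{If $L$--tame rays $\beta^n\in\eta_n$ converge to $\beta$, for a fixed $L$, then $\beta\in\zeta$.}\tag{$*$}
\end{equation}
Let $\kappa$ and $K$ be as in Corollary~\ref{cor:close}. Given $T\geq 0$, put $r:=T+\kappa+1$. By \eqref{item:U}, for large $n$ some point $\beta^n_{T'}$ is within $\kappa+1$ of $\alpha_{[r,\infty)}$. Then $T'\geq|\beta^n_{T'}|\geq T$, so $\beta^n_T\in\bar N_K\alpha$ by Corollary~\ref{cor:close}\,\eqref{item:segment}. In the limit, $\beta\subset\bar N_K\alpha$, and \eqref{eq:limit} follows from Observation~\ref{obs:asymptotic}.

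Fix $x\in X$. Choose $L_n$--tame rays $\beta^n\in\eta_n$ and times $t_n$ with $L_n+d(x,\beta^n_{t_n})\to f(x)$. The numbers $L_n$ and $|\beta^n_{t_n}|$ are bounded, hence so are the $t_n$. Pass to a subsequence so that $L_n\to L$, $t_n\to t$, and $\beta^n\to\beta$. The ray $\beta$ is $L$--tame, and it lies in $\zeta$ by \eqref{eq:limit}, applied with the constant $\sup_n L_n$. Therefore $f_\zeta(x)\leq L+d(x,\beta_t)=f(x)$.

For the reverse inequality, pass to a subsequence so that the geodesic rays $\alpha^{\eta_n}$ converge. Their limit lies in $\zeta$ by \eqref{eq:limit}. Take any $L$, any $L$--tame $\beta\in\zeta$, any $t_0\geq 0$, and any $L'>L$. By Lemma~\ref{lem:splice}, for large $n$ there is an $L'$--tame ray in $\eta_n$ passing through $\beta_{t_0}$. Hence $f(x)\leq L'+d(x,\beta_{t_0})$. Taking the infimum over all these choices gives $f(x)\leq f_\zeta(x)$.

\medskip
\noindent\emph{\eqref{item:f} implies \eqref{item:coarse}:}
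Put $C:=7(L+A)^3+1$ and $D:=C+K(\rho,C)$. Given $T$, for large $n$ we have $|f_{\eta_n}-f_\zeta|<1$ on the closed ball of radius $LT+A$ about $o$. If $\beta\in\eta_n$ is an $(L,A)$--ray then this ball contains $\beta_{[0,T]}$, so $f_\zeta<C$ on $\beta_{[0,T]}$ by Lemma~\ref{lem:detour}\,\eqref{item:small}. Now Lemma~\ref{lem:detour}\,\eqref{item:near} gives $\beta_{[0,T]}\subset\bar N_D\alpha$.

\medskip
\noindent\emph{\eqref{item:coarse} implies \eqref{item:U}:}
Fix $r\geq1$, and let $D$ be the constant that \eqref{item:coarse} provides for $(r,r)$--rays. Put $a:=3r^2$ and $T:=a+18rD+1$.

Suppose $\eta_n\notin U(\zeta,r)$. Then, for some $L$ and $A$, there is an $(L,A)$--ray $\beta\in\eta_n$ with $d(\beta,\alpha_{[r,\infty)})>\kappa:=\kappa(\rho,L,A)$. As in \cite[Observation~5.7]{CM}, the fact that $d(\beta_0,\alpha_r)=r$ forces $L,A\leq\kappa<r$, so $\beta$ is an $(r,r)$--ray. For $t\geq a$ we have $|\beta_t|\geq2r$, so $d(\beta_t,\alpha_{[0,r]})\geq r>\kappa$, and therefore $d(\beta_t,\alpha)>\kappa$. Lemma~\ref{lem:escape} gives:
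\[18rD<T-a\leq 9r\,(d(\beta_a,\alpha)+d(\beta_T,\alpha))\]
Thus $\beta_{[0,T]}\not\subset\bar N_D\alpha$. Since $T$ does not depend on $n$, condition \eqref{item:coarse} allows this for only finitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $B(\zeta,\epsilon)$ denote the open $d_o$--ball. Each $B(\zeta,\epsilon)$ contains some $U(\zeta,r)$, for otherwise points $\eta_n\in U(\zeta,n)\setminus B(\zeta,\epsilon)$ would satisfy condition \eqref{item:U} of Proposition~\ref{prop:convergence} but not \eqref{item:f}. Each $U(\zeta,r)$ contains some $B(\zeta,\epsilon)$, for otherwise points $\eta_n\in B(\zeta,1/n)\setminus U(\zeta,r)$ would satisfy \eqref{item:f} but not \eqref{item:U}. Hence $\fq$ is the topology of $d_o$, and the sets $U(\zeta,r)$ are a neighborhood basis at $\zeta$.
\end{proof}

Since $d_o$ is defined without reference to $\alpha^\zeta$ or $\rho_\zeta$, the topology does not depend on those choices.

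\section{Quasi-isometry invariance}\label{sec:invariance}

\begin{theorem}\label{thm:qi}
A quasi-isometry $\phi\from X\to X'$ between proper geodesic metric spaces induces a homeomorphism $\phi_*\from(\cbdry X,\fq)\to(\cbdry X',\fq)$, for any choice of basepoints $o$ and $o'$. In particular, $\fq$ is independent of the basepoint.
\end{theorem}
\begin{proof}
Let $\psi$ be a quasi-inverse of $\phi$. After changing each map at one point, we may assume $\phi(o)=o'$ and $\psi(o')=o$. Both maps preserve Morse rays and the relation of being asymptotic, so they induce mutually inverse bijections $\phi_*$ and $\psi_*$. By symmetry it suffices to show that $\phi_*$ is continuous. By Theorem~\ref{thm:main} and Proposition~\ref{prop:convergence}, it is enough to check that $\phi_*$ preserves condition \eqref{item:coarse}.

Suppose $(\eta_n)$ and $\zeta$ satisfy \eqref{item:coarse}, and fix $L$ and $A$. There are $L'$ and $A'$, independent of $n$, such that $\psi$ takes every $(L,A)$--ray $\beta\in\phi_*\eta_n$ to an $(L',A')$--ray in $\eta_n$. Let $D$ be the constant that \eqref{item:coarse} provides for $L'$ and $A'$. Given $T$, once $n$ is large every such $\beta$ satisfies $\psi(\beta_{[0,T]})\subset\bar N_D\alpha^\zeta$. Now apply $\phi$. Since $\phi\circ\psi$ is at bounded distance from the identity and $\phi(\alpha^\zeta)$ is asymptotic to $\alpha^{\phi_*\zeta}$, we get $\beta_{[0,T]}\subset\bar N_{D'}\alpha^{\phi_*\zeta}$, where $D'$ depends only on $D$, $\phi$, $\psi$, and $\zeta$. This is \eqref{item:coarse} for $(\phi_*\eta_n)$ and $\phi_*\zeta$.
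\end{proof}

The Cayley graphs of a group with respect to finite generating sets are proper, geodesic, and quasi-isometric to one another. Theorems~\ref{thm:main} and~\ref{thm:qi} therefore give the theorem of Cashen and Mackay.

\begin{corollary}
The contracting boundary of a finitely generated group, with the topology of fellow-travelling quasi-geodesics, is second countable and metrizable. Up to homeomorphism it depends only on the quasi-isometry type of the group.
\end{corollary}

\end{document}
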